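\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{\bf Remark}

\title{Finitely many aggregates after blow-up in the one-dimensional Keller-Segel model with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the one-dimensional Keller-Segel model with fractional diffusion of order $\alpha<1$ beyond the blow-up time. For $3/4\leq\alpha<1$ and any initial measure of finite mass, at almost every time the cell density is a finite sum of Dirac masses plus a function which is smooth outside a finite set. More generally, every bounded entropy solution of the fractal Burgers equation in this range is piecewise smooth at almost every time. For $\alpha>1/2$, and again at almost every time, each Dirac mass is an isolated singularity, surrounded by a halo which does not depend on its mass. The proof rests on the dissipation of a kinetic energy built from the flux of cells.
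\end{abstract}

\noindent{{\bf Keywords.} Chemotaxis, fractional diffusion, continuation after blow-up, fractal Burgers equation, piecewise smoothness.}

\section{Introduction}

Cells which follow a chemical signal of their own making can gather into dense aggregates. In the Keller-Segel model these aggregates appear as singularities of the cell density. The classical planar system gives a precise picture of them. A singular point carries a mass which is bounded from below by a universal constant, so that there are finitely many such points \cite{SS}. The solution can be continued after blow-up \cite{DS,LSV}, and it then consists of finitely many Dirac masses and a regular part \cite{LSV}.

When the cells perform L\'evy flights, the Laplacian gives way to $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. On the line the model reads
\begin{subequations}\label{KS}
\begin{align}
\partial_t\rho&=-\Lambda^\alpha\rho-\partial_x(\rho\,\partial_xc)\,,\quad t>0\,,\quad x\in\R\,,\\
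-\partial^2_{xx}c&=\rho\,,
\end{align}
\end{subequations}
with $\partial_xc=-\frac12\sgn*\rho$. For $0<\alpha<1$, which is the range of this paper,
\[
\Lambda^\alpha f(x)=\int_\R\big(f(x)-f(y)\big)J(x-y)\,dy\,,\qquad J(z)=\frac{c_\alpha}{|z|^{1+\alpha}}\,,\quad c_\alpha>0\,.
\]
Escudero \cite{E} proved that solutions are global for $\alpha>1$. Bournaveas and Calvez \cite{BC} proved global existence for small data when $\alpha\leq1$, and blow-up for concentrated data when $\alpha<1$. Their aim was to recover in one dimension the phenomena of the planar system. The critical mass that they expected at $\alpha=1$ does not exist, as Burczak and Granero-Belinch\'on \cite{BG} showed on the circle. The reason is that $u=\partial_xc$ solves the fractal Burgers equation
\begin{equation}\label{B}
\partial_tu+\partial_x(u^2/2)+\Lambda^\alpha u=0\,,\qquad \rho=-\partial_xu\,,
\end{equation}
whose solutions are smooth for $\alpha=1$ (see \cite{KNS,DDL}, and \cite{AB} for their asymptotics on the line). Blow-up is thus confined to $\alpha<1$. We ask whether the planar picture, with finitely many aggregates, holds there.

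Equation \eqref{B} supplies the continuation after blow-up. Weak solutions are not unique \cite{AA}, but every $u_0\in L^\infty(\R)$ generates a unique global entropy solution \cite{A}. A finite measure $\rho_0\geq0$ corresponds to a non-increasing $u_0$, and Dirac masses correspond to shocks. Smooth data can lose regularity \cite{ADV,KNS,DDL} and can produce a shock which lasts for an interval of time \cite{ADV}. Precise examples of the first singularity are constructed in \cite{OP}. At the other end of the evolution, solutions become smooth again after a long time; this is due to Chan, Czubak and Silvestre \cite{CCS} for $\alpha$ close to $1$, and to Kiselev \cite{K} for all $\alpha$ in the periodic setting. In between, the literature seems to offer little more than Oleinik's inequality $\rho\geq-1/t$, which makes $\rho(t)$ a locally finite measure.

The planar argument is of no help here, because an aggregate can have arbitrarily small mass. Nor is the inviscid Burgers equation a good guide. Its solutions have no Cantor part except at countably many times \cite{ADL}, but they can have infinitely many shocks for smooth data \cite{Sch}, and a dense set of shocks for rough data \cite{Si}. We prove that fractional diffusion rules this out, even in a range where it is too weak to prevent shocks.

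Call a point $(t,x)$ with $t>0$ {\em regular} if all the derivatives $\partial_x^k\rho$, $k\geq0$, are continuous functions in a space-time neighbourhood of it. Let $\Sigma$ be the set of the other points, which is closed in $(0,\infty)\times\R$, and let $\Sigma_t=\{x:(t,x)\in\Sigma\}$. In both theorems $u$ is the entropy solution of \eqref{B} with an arbitrary datum $u_0\in L^\infty(\R)$.

\begin{theorem}[Finitely many aggregates]\label{finite}
Let $3/4\leq\alpha<1$. Then $\Sigma_t$ is locally finite for almost every $t>0$. Moreover, for all $R>0$ and $0<t_1<t_2<\infty$,
\begin{equation}\label{count}
\int_{t_1}^{t_2}\Big(\#\big(\Sigma_t\cap[-R,R]\big)\Big)^{\frac{3\alpha-2}{1-\alpha}}\,dt<\infty\,.
\end{equation}
For the system \eqref{KS} with a finite measure $\rho_0\geq0$ one can take $R=\infty$. Thus, for almost every $t>0$,
\[
\rho(t)=\sum_{i=1}^{N}m_i\,\delta_{x_i}+f\,,\qquad N<\infty\,,\quad m_i\geq0\,,\quad f\in L^1(\R)\cap C^\infty\big(\R\setminus\{x_1,\dots,x_N\}\big)\,.
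\]
\end{theorem}

The second result gives the shape of the aggregates, and it applies to weaker diffusions as well.

\begin{theorem}[Shape of the aggregates]\label{shape}
Let $1/2<\alpha<1$. The following holds for almost every $t>0$.
\begin{itemize}
\item[(i)] Every atom $x_0$ of $\rho(t)$ is an isolated point of $\Sigma_t$. Whatever its mass,
\[
\lim_{z\downarrow0}\frac{\rho\big(t,(x_0,x_0+z)\big)}{z^{1-\alpha}}=\lim_{z\downarrow0}\frac{\rho\big(t,(x_0-z,x_0)\big)}{z^{1-\alpha}}=\frac{2c_\alpha}{\alpha(1-\alpha)}\,.
\]
\item[(ii)] If $\alpha\geq2/3$, the singular part of the measure $\rho(t)$ is purely atomic.
\item[(iii)] If $2/3<\alpha<3/4$, bounded subsets of $\Sigma_t$ have upper box dimension at most $3-4\alpha$.
\end{itemize}
\end{theorem}

The exponent $3/4$ can be guessed from scaling. A singular point must carry a mass of order $r^{1-\alpha}$ at every scale $r$. This is an $\varepsilon$-regularity statement in the spirit of \cite{CKN} (see \cite{CH} for the supercritical quasi-geostrophic equation), and by itself it still allows a Cantor set of singularities. The further ingredient is the flux of cells, $\partial_tu$, which solves the same linear equation as $\rho$. The ratio of the two is a velocity, and its kinetic energy is dissipated. Two singular points at distance $r$ approach each other at a speed at least of order $r^{1-\alpha}$. Jumps of length $r$ occur at rate $r^{-\alpha}$, so the pair dissipates energy at a rate at least of order
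\[
r^{1-\alpha}\cdot\big(r^{1-\alpha}\big)^2\cdot r^{-\alpha}=r^{3-4\alpha}\,.
\]
The total rate is finite at almost every time. For $\alpha\geq3/4$ this leaves room for finitely many close pairs only.

Section \ref{sec:conc} proves that mass concentrates at singular points, and Section \ref{sec:flux} contains the estimate on the flux. Theorems \ref{finite} and \ref{shape} are proved in Sections \ref{sec:finite} and \ref{sec:shape}. We close with the questions that remain open.

\section{Concentration of mass at singular points}\label{sec:conc}

\subsection{The viscous approximation}

For $0<\nu\leq1$ consider
\begin{equation}\label{visc}
\partial_tu^\nu+u^\nu\partial_xu^\nu+\Lambda^\alpha u^\nu=\nu\,\partial^2_{xx}u^\nu\,,\qquad u^\nu(0)=u_0\,.
\end{equation}
We use the following known facts (see \cite{AIK} and the references therein). Problem \eqref{visc} has a unique bounded solution, and $|u^\nu|\leq\|u_0\|_\infty$. It is smooth, with bounded derivatives, on $[s,T]\times\R$ whenever $0<s<T$. As $\nu\to0$ it converges to the entropy solution $u$ in $C([0,T];L^1_{\rm loc})$. We omit the index $\nu$ when no confusion can arise.

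The density $\rho=-\partial_xu$ of the viscous solution satisfies
\begin{equation}\label{rhoeq}
\partial_t\rho+u\,\partial_x\rho+\Lambda^\alpha\rho-\nu\,\partial_{xx}^2\rho=\rho^2\,,
\end{equation}
so the maximum principle gives $\rho\geq-1/t$.

From now on we fix $0<3s<T$ and work on the time interval $[2s,T]$. The letters $C,c$ denote positive constants which depend only on $\alpha$, $\|u_0\|_\infty$, $s$ and $T$, unless stated otherwise. It is enough to prove the theorems for $t\in(3s,T)$. Set
\[
\kappa=t-s\,,\qquad\sigma=1+\kappa\rho\,,\qquad j=\partial_tu\,,\qquad \cL f=\partial_tf+\partial_x(uf)+\Lambda^\alpha f-\nu\,\partial^2_{xx}f\,.
\]
Differentiating \eqref{visc} gives $\cL\rho=\cL j=0$. Since $\cL1=-\rho$, we also have $\cL\sigma=0$. The bound $\rho\geq-1/t$ implies $\sigma\geq s/t$, and hence
\begin{equation}\label{sigma}
c\,(1+|\rho|)\leq\sigma\leq C\,(1+|\rho|)\,.
\end{equation}

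We shall use the weights $h_r(x)=(r^2+x^2)^{-(1+\alpha)/2}$ and $\theta=h_1$. They satisfy
\begin{equation}\label{weights}
(r+|x|)\,|h_r'|+r^2|h_r''|\leq Ch_r\,,\qquad\int_\R|h_r(x)-h_r(y)|\,J(x-y)\,dy\leq Cr^{-\alpha}h_r(x)\,.
\end{equation}
For the last bound, scale to $r=1$ and split the integral at $|x-y|=(1+|x|)/2$. Since $u$ is bounded, the mass given by $\sigma$ to an interval $I$ is at most $C(1+|I|)$. Therefore
\begin{equation}\label{mass}
\int_\R\theta\,\sigma\,dx\leq C\,,\qquad\iint_{\R\times\R}\theta(x)\,|u(x)-u(y)|\,J(x-y)\,dxdy\leq C\,.
\end{equation}
The second bound holds because $\int\theta(x)|u(x+z)-u(x)|\,dx\leq C\min(|z|,1)$ and $\alpha<1$. The estimates \eqref{sigma} and \eqref{mass} remain true for the entropy solution, for which $\sigma(t)=dx+\kappa\rho(t)$ is a positive measure.

\subsection{A regularity criterion}

The concentration at scale $r$ is measured by
\[
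H_r(t,x)=r^{2\alpha}\int_\R h_r(y-x)\,\sigma(t,dy)\,.
\]
We write $H_r^\nu$ for the same quantity computed on the viscous solution.

\begin{proposition}[Concentration]\label{conc}
There are constants $\delta>0$ and $r_0\in(0,1]$ such that
\[
H_r(t,x)\geq\delta\qquad\text{for all }t\in(3s,T)\,,\quad x\in\Sigma_t\,,\quad0<r\leq r_0\,.
\]
\end{proposition}

The proof uses two lemmas. The first is a De Giorgi iteration, carried out in $L^1$. Its gain comes from the jumps out of a level set, as in \cite{CCV,SV}.

\begin{lemma}[Small mass implies bounded density]\label{DG}
There is a constant $\delta>0$ with the following property. Let $t_0\in(3s,T)$, $r^\alpha\leq\min(s,1)$ and $\nu\leq r^{2-\alpha}$. If $H_r^\nu(t_0,x_0)\leq\delta$, then $\rho^\nu(t_0,x_0)\leq2r^{-\alpha}$.
\end{lemma}

\begin{proof}
We first propagate the assumption backward in time, and then iterate.

\paragraph{Following a characteristic.} Let $X'=u(t,X)$ with $X(t_0)=x_0$. Since $\cL\sigma=0$,
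\[
\frac d{dt}\int h_r(y-X)\,\sigma\,dy=\int\Big[(\nu h_r''-\Lambda^\alpha h_r)(y-X)+h_r'(y-X)\big(u(y)-u(X)\big)\Big]\sigma\,dy\,.
\]
Because $\partial_xu\leq1/t$ and $xh_r'(x)\leq0$, the last term in the bracket is at least $-C|y-X|\,|h_r'(y-X)|$. By \eqref{weights} the whole bracket is at least $-Cr^{-\alpha}h_r(y-X)$. Hence $H_r^\nu(t,X(t))\leq C\delta$ for $t_0-r^\alpha\leq t\leq t_0$.

For $\tau\in[0,1]$ put $t=t_0+r^\alpha(\tau-1)$ and
\[
n(\tau,y)=r^\alpha\rho(t,X+ry)\,,\qquad v(\tau,y)=r^{\alpha-1}\big(u(t,X+ry)-u(t,X)\big)\,.
\]
With $\mu=\nu r^{\alpha-2}\leq1$ we obtain, using \eqref{sigma},
\[
\partial_\tau n+\partial_y(vn)+\Lambda^\alpha n=\mu\,\partial^2_{yy}n\,,\qquad\partial_yv=-n\,,\qquad v(\tau,0)=0\,,\qquad\int\theta|n|\,dy\leq C\delta\,.
\]
We may assume $\delta\leq1$. Then $|v|\leq C$ on $[-3,3]$.

\paragraph{The level sets.} Let $A_k=2-2^{-k}$. Let $0\leq\varphi_k\leq1$ be smooth, equal to $1$ for $|y|\leq1+4^{-k}$ and to $0$ for $|y|\geq1+2\cdot4^{-k}$, with $|\varphi_k'|\leq C4^k$ and $|\varphi_k''|\leq C16^k$. Define
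\[
m_k(\tau)=\int\varphi_k\,(n-A_k)_+\,dy\,.
\]
Fix $k$ and write
\[
\varphi=\varphi_{k+1}\,,\quad A=A_{k+1}\,,\quad f=(n-A)_+\,,\quad E=\{n>A\}\,,\quad B=\{|y|\leq1+4^{-k}\}\,,\quad e=|E\cap B|\,.
\]
Then $\int_Bf\leq m_k$ and $e\leq2^{k+1}m_k$. The support of $\varphi$ is at distance at least $4^{-k}/2$ from $B^c$. Multiplying the equation by $\one_E$ gives
\[
\partial_\tau f+\partial_y(vf)+\one_E\Lambda^\alpha n\leq\mu\,\partial^2_{yy}f+A(f+A\one_E)
\]
in the sense of distributions. Consequently
\begin{equation}\label{level}
m_{k+1}'+\int_E\varphi\,\Lambda^\alpha n\,dy\leq C16^km_k\,.
\end{equation}

Let $f_B=f\one_B$. For $y\in E$ and any $y'$ we have $n(y)-n(y')\geq f(y)-f(y')$. For $y$ in the support of $\varphi$ and $y'\notin B$ we have $J(y-y')\leq C16^k\theta(y')$. It follows that
\begin{align*}
\int_E\varphi\,\Lambda^\alpha n\,dy&\geq\int_E\varphi\,\Lambda^\alpha f_B\,dy-C16^ke\\
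&=\int f_B\,\Lambda^\alpha\varphi\,dy+\int f_B(y')\int_{E^c}\varphi(y)J(y-y')\,dy\,dy'-C16^ke\,.
\end{align*}
Here $|\Lambda^\alpha\varphi|\leq C4^k$. Suppose $e>0$. At least half of the interval $|y-y'|<e$ lies outside $E\cap B$, and $\varphi$ vanishes outside $B$. Since $e\leq4$,
\[
\int_{E^c}\varphi(y)J(y-y')\,dy\geq c_\alpha e^{-\alpha}\big(\varphi(y')-C4^ke\big)\geq c_\alpha e^{-\alpha}\varphi(y')-C4^k\,.
\]
Thus \eqref{level} becomes
\[
m_{k+1}'+c\,(2^km_k)^{-\alpha}\,m_{k+1}\leq C32^km_k\,,
\]
where the second term is read as zero if $m_{k+1}=0$.

\paragraph{The iteration.} Let $\tau_k=(1-2^{-k})/2$ and $U_k=\sup_{[\tau_k,1]}m_k$. If $U_k>0$, set $\lambda=c\,(2^kU_k)^{-\alpha}$ and integrate the last inequality from $\tau_k$. As $m_{k+1}\leq m_k$,
\[
U_{k+1}\leq U_k\exp(-2^{-k-2}\lambda)+C32^k\,\frac{U_k}\lambda\leq C64^k\,U_k^{1+\alpha}\,.
\]
Since $U_0\leq C\delta$, we have $U_k\to0$ for $\delta$ small enough. Hence $n(1,0)\leq2$.
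\end{proof}

The second lemma is a local version of the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

\begin{lemma}[Bounded density implies smoothness]\label{smooth}
Let $Q\subset(2s,T)\times\R$ be open. If $\rho^\nu$ is bounded on $Q$ uniformly for small $\nu$, then so is every $\partial_x^k\rho^\nu$ on each compact subset of $Q$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on everything but $\nu$. We argue by induction on $k\geq1$. Shrinking $Q$, we assume that the derivatives of order less than $k$ are bounded on $Q$. By \eqref{rhoeq} and $\partial_xu=-\rho$, the functions $q=\pm\partial_x^k\rho$ satisfy
\[
\partial_tq+u\,\partial_xq+\Lambda^\alpha q-\nu\,\partial^2_{xx}q\leq C(1+|q|)\quad\text{on }Q\,.
\]
Let $\zeta\in C_c^\infty(Q)$ with $0\leq\zeta\leq1$, and let $p=k+2+2/\alpha$. Let $(t_0,x_0)$ be a point where $\zeta^pq$ has a positive maximum, and set $G=q(t_0,x_0)$, $z=\zeta(t_0,x_0)$. We must show that $G\leq Cz^{-p}$, and we may assume $G\geq1$. The function $Gz^p\zeta^{-p}$ touches $q$ from above at $(t_0,x_0)$. This has two consequences:
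\[
\Lambda^\alpha q(t_0,x_0)\leq CGz^{-2}\,,\qquad q(t_0,x_0+y)\leq G\big(1+C|y|/z\big)\quad\text{for }|y|\leq bz\,.
\]
Here $b\in(0,1)$ is a constant, so small that these points $(t_0,x_0+y)$ belong to $Q$.

Let $0\leq\omega\leq1$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $R\leq bz/2$ split $J$ into three parts,
\[
J_1=J\,\omega(y/R)\,,\qquad J_2=J\,\big(\omega(y/(bz))-\omega(y/R)\big)\,,\qquad J_3=J\,\big(1-\omega(y/(bz))\big)\,.
\]
The contribution of $J_1$ to $\Lambda^\alpha q(t_0,x_0)$ is at least $-CG/z$, and $\int(J_2+J_3)\geq cR^{-\alpha}$. One integration by parts gives $|\int J_2(y)q(t_0,x_0+y)\,dy|\leq CR^{-1-\alpha}$. After $k+1$ integrations by parts, the boundedness of $u$ gives $|\int J_3(y)q(t_0,x_0+y)\,dy|\leq Cz^{-k-2}$. Altogether,
\[
cGR^{-\alpha}\leq CR^{-1-\alpha}+CGz^{-2}+Cz^{-k-2}\,.
\]
Take $R=C_1/G$, with $C_1$ so large that the first term on the right is absorbed. This choice is allowed unless $G\leq2C_1/(bz)$, in which case we are done. It yields $G^{1+\alpha}\leq CGz^{-2}+Cz^{-k-2}$, and hence $G\leq Cz^{-p}$.
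\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
Take $\delta$ from Lemma \ref{DG} and $r_0^\alpha=\min(s,1)$. Suppose that $H_r(t_0,x_0)<\delta$ for some $r\leq r_0$. We have
\[
H_r(t,x)=r^{2\alpha}\int\big(h_r(y-x)+\kappa\,h_r'(y-x)\,u(t,y)\big)\,dy\,.
\]
Thus $H_r$ is continuous and $H_r^\nu\to H_r$ locally uniformly. For small $\nu$ we therefore have $H_r^\nu<\delta$ on a fixed neighbourhood of $(t_0,x_0)$, and $-1/t\leq\rho^\nu\leq2r^{-\alpha}$ there by Lemma \ref{DG}. By Lemma \ref{smooth}, all the space derivatives of $u$ are bounded near $(t_0,x_0)$. They are continuous by interpolation, since $u\in C([0,T];L^1_{\rm loc})$. So $(t_0,x_0)$ is regular.
\end{proof}

\section{{\em A priori} estimates on the flux}\label{sec:flux}

For the viscous solution, define
\[
Y=\frac j\sigma\,,\qquad g(t,x)=\int_\R\big(Y(t,x)-Y(t,y)\big)^2J(x-y)\,\sigma(t,y)\,dy\,.
\]
Where the density is large, $\kappa Y$ is close to $j/\rho$, the velocity of the level lines of $u$. Our estimate is an instance of the general relative entropy principle \cite{MMP}, applied to the solutions $j$ and $\sigma$ of $\cL f=0$. Functionals of the ratio $\partial_tu/\partial_xu$ were used for viscous conservation laws by Bianchini and Bressan \cite{BB}.

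\begin{proposition}[Dissipation of the kinetic energy]\label{energy}
Let
\[
\cE(t)=\int\theta\,\sigma Y^2\,dx\,,\qquad\cD(t)=\int\theta\,\big(g+2\nu\sigma(\partial_xY)^2\big)\,dx\,.
\]
Then, uniformly in $\nu$,
\[
\sup_{3s\leq t\leq T}\cE(t)+\int_{3s}^T\cD(t)\,dt\leq C\,.
\]
\end{proposition}

\begin{proof}
All the integrals below converge, since $Y$ and its derivatives are bounded for fixed $\nu$.

\paragraph{The energy inequality.} Direct computation gives
\begin{align*}
\Lambda^\alpha(\sigma Y^2)-2Y\Lambda^\alpha(\sigma Y)+Y^2\Lambda^\alpha\sigma&=-g\,,\\
\partial^2_{xx}(\sigma Y^2)-2Y\partial^2_{xx}(\sigma Y)+Y^2\partial^2_{xx}\sigma&=2\sigma(\partial_xY)^2\,.
\end{align*}
The same combination vanishes for the operator $f\mapsto\partial_tf+\partial_x(uf)$. Since $\cL\sigma=\cL(\sigma Y)=0$, we find $\cL(\sigma Y^2)=-g-2\nu\sigma(\partial_xY)^2$. Testing with $\theta$ and using \eqref{weights},
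\begin{equation}\label{dE}
\cE'+\cD=\int\sigma Y^2\,\big(u\theta'-\Lambda^\alpha\theta+\nu\theta''\big)\,dx\leq C\cE\,.
\end{equation}

\paragraph{The dissipation controls the energy.} By \eqref{visc},
\[
\cE=\int\theta Yj\,dx=\int\theta Yu\rho\,dx+\nu\int\rho\,\partial_x(\theta Y)\,dx-\int\theta Y\Lambda^\alpha u\,dx\,.
\]
By \eqref{sigma}, \eqref{mass} and the Cauchy-Schwarz inequality, the first two terms are at most $C(\cE^{1/2}+\cD^{1/2})$. We symmetrize the third one:
\[
\int\theta Y\Lambda^\alpha u\,dx=\frac12\iint\Big[\theta(x)\big(Y(x)-Y(y)\big)+Y(y)\big(\theta(x)-\theta(y)\big)\Big]\big(u(x)-u(y)\big)J(x-y)\,dxdy\,.
\]
Since $\sigma\geq c$ and $u$ is bounded, the first part is bounded by $C\cD^{1/2}$ thanks to \eqref{mass}. By \eqref{weights}, the second part is bounded by $C\int\theta|Y|\leq C\cE^{1/2}$. Hence $\cE\leq C(\cE^{1/2}+\cD^{1/2})$, which implies $\cD\geq c\,\cE^2-C$.

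Inequality \eqref{dE} now gives $\cE'\leq-c\,\cE^2+C$ on $[2s,T]$. So $\cE\leq C$ on $[3s,T]$, whatever the value of $\cE(2s)$. Integrating \eqref{dE} over $[3s,T]$ bounds the integral of $\cD$.
\end{proof}

We now pass to the limit at a fixed time. For the entropy solution, $u(t)$ has locally bounded variation. Let $\bar u(x)=\frac12(u(x-)+u(x+))$ and define the measure
\begin{equation}\label{j}
j=-\partial_x(u^2/2)-\Lambda^\alpha u=\bar u\,\rho-(\Lambda^\alpha u)\,dx\,.
\end{equation}
By \eqref{sigma} and \eqref{mass}, $\theta$ is integrable with respect to $|j|$.

\begin{proposition}[The flux at almost every time]\label{limit}
There is $D\in L^1(3s,T)$ with the following property. For almost every $t\in(3s,T)$ there are functions $Y$ and $g\geq0$ on $\R$ such that $\int\theta g\,dx\leq D(t)$ and, for almost every $x$,
\begin{equation}\label{star}
\left|\int\chi\,dj-Y(x)\int\chi\,d\sigma\right|^2\leq C\,g(x)\int\chi(y)^2\,|x-y|^{1+\alpha}\,\sigma(dy)
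\end{equation}
for all Borel functions $\chi$ such that $\chi/\theta$ is bounded.
\end{proposition}

\begin{proof}
Take a sequence $\nu\to0$ and let $D(t)=\liminf\cD^\nu(t)$. It is integrable by Fatou's lemma. Fix $t$ with $D(t)<\infty$, and a subsequence along which $\cD^\nu(t)\to D(t)$. Since $\sigma^\nu\geq c$, Proposition \ref{energy} shows that $Y^\nu(t)$ is bounded in $H^{\alpha/2}_{\rm loc}$. Along a further subsequence it converges almost everywhere to some $Y$. Let $g=\liminf g^\nu(t)$, so that $\int\theta g\leq D(t)$.

For $\chi\in C_c^\infty(\R)$, the Cauchy-Schwarz inequality gives
\[
\left|\int\chi\,\big(j^\nu-Y^\nu(x)\sigma^\nu\big)\,dy\right|^2=\left|\int\chi(y)\big(Y^\nu(y)-Y^\nu(x)\big)\sigma^\nu(y)\,dy\right|^2\leq g^\nu(x)\int\frac{\chi(y)^2}{J(x-y)}\,\sigma^\nu(y)\,dy\,.
\]
As $u^\nu(t)\to u(t)$ boundedly and in $L^1_{\rm loc}$, equation \eqref{visc} shows that $j^\nu(t)\to j$ in distributions. The positive measures $\sigma^\nu(t)$ converge to $\sigma$ against continuous functions with compact support. This proves \eqref{star} for $\chi\in C_c^\infty(\R)$, at each $x$ where $Y^\nu(x)\to Y(x)$ and $g(x)<\infty$. The general case follows by approximation, because $\theta$ is integrable with respect to $|j|+\sigma$.
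\end{proof}

\section{Finitely many aggregates: proof of Theorem \ref{finite}}\label{sec:finite}

In this section $\alpha>1/2$. We fix a time $t$ at which Proposition \ref{limit} applies, and drop it from the notation. A {\em typical point} of a bounded interval $I$ is a point $x\in I$ at which \eqref{star} holds and $g(x)\leq|I|^{-1}\int_Ig$. Every such interval has typical points. We set
\[
\Delta(I)=|I|^{\alpha-1/2}\left(\int_Ig\,dx\right)^{1/2},
\]
so that $|I|^\alpha g(x)^{1/2}\leq\Delta(I)$ at a typical point.

The first step is to show that the velocity $\kappa Y$ has a value at each singular point, and that this value is $\bar u$.

\begin{lemma}[The velocity at a singular point]\label{sonic}
Let $x_0\in\Sigma_t$. Let $I$ be an interval of length at most $r_0$ with $x_0$ as an endpoint, and let $x$ be a typical point of $I$. Then
\begin{equation}\label{holder}
|\kappa Y(x)-\bar u(x_0)|\leq C\Delta(I)\,.
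\end{equation}
Moreover, for intervals $(p,q)\subset(x_0-z,x_0+z)$, as $z\to0$,
\begin{equation}\label{balance}
\rho\big((p,q)\big)\left(\frac{u(p+)+u(q-)}2-\bar u(x_0)\right)-\int_p^q\Lambda^\alpha u\,dy=o\Big(\big|\rho\big((p,q)\big)\big|+z^{1-\alpha}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We first construct a limiting velocity $a$, and then identify it.

\paragraph{Existence of a limit.} For $0<z\leq r_0$ let $\chi_z=h_z(\cdot-x_0)$ and $a_z=\int\chi_z\,dj\big/\int\chi_z\,d\sigma$. If $|x-x_0|\leq z$, then $\chi_z(y)|x-y|^{1+\alpha}\leq C$ for all $y$. By Proposition \ref{conc}, $\int\chi_z\,d\sigma\geq\delta z^{-2\alpha}$. So \eqref{star} gives
\begin{equation}\label{az}
|Y(x)-a_z|\leq Cz^\alpha g(x)^{1/2}\qquad\text{for }|x-x_0|\leq z\,,
\end{equation}
at every $x$ where \eqref{star} holds. Let $z=|I|$ and $z/2\leq z'\leq z$. Apply \eqref{az} for both $z$ and $z'$ at a typical point of the half of $I$ adjacent to $x_0$. This gives $|a_z-a_{z'}|\leq C\Delta(I)$. Each time $I$ is halved, $\Delta(I)$ is multiplied by at most $2^{1/2-\alpha}<1$. Hence $a_z$ has a limit $a$ as $z\to0$, and $|a_z-a|\leq C\Delta(I)$. The limit is the same on both sides of $x_0$, because $a_z$ is. Together with \eqref{az} we obtain
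\begin{equation}\label{Ya}
|Y(x)-a|\leq C\Delta(I)\qquad\text{at typical points $x$ of $I$.}
\end{equation}

\paragraph{The balance of fluxes.} Let $P=(p,q)\subset(x_0-z,x_0+z)$ and $I=(x_0,x_0+z)$. Apply \eqref{star} with $\chi=\one_P$ at a typical point of $I$, and use \eqref{Ya}:
\[
|j(P)-a\,\sigma(P)|\leq C\Delta(I)\Big(\big(z^{1-\alpha}\sigma(P)\big)^{1/2}+\sigma(P)\Big)=o\big(\sigma(P)+z^{1-\alpha}\big)\,.
\]
Now $\sigma(P)=|P|+\kappa\rho(P)$ and $\int_P\bar u\,d\rho=\frac12\rho(P)\,(u(p+)+u(q-))$. In view of \eqref{j}, this proves \eqref{balance} with $\kappa a$ in place of $\bar u(x_0)$. It remains to show that these two numbers are equal.

\paragraph{Identification of the limit.} Let $m=\rho(\{x_0\})$ and write $u(y)=\bar u(x_0)-\frac m2\sgn(y-x_0)+w(y)$. The function $w$ is bounded and tends to $0$ at $x_0$. For any bounded interval $P_1$, the kernel $J(y-y')$ is integrable on $P_1\times P_1^c$. By antisymmetry, scaling and dominated convergence,
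\begin{equation}\label{small}
z^{\alpha-1}\int_{x_0+zP_1}\Lambda^\alpha w\,dy=\iint_{P_1\times P_1^c}\big(w(x_0+zy)-w(x_0+zy')\big)J(y-y')\,dydy'\longrightarrow0\,.
\end{equation}
Take $P=B_z:=(x_0-z,x_0+z)$. The contribution of the sign function vanishes by symmetry, so $\int_{B_z}\Lambda^\alpha u=o(z^{1-\alpha})$. The balance of fluxes becomes
\[
\rho(B_z)\,\big(\bar u(x_0)-\kappa a\big)=o\big(|\rho(B_z)|+z^{1-\alpha}\big)\,.
\]
If $\kappa a\neq\bar u(x_0)$, then $\sigma(B_z)=o(z^{1-\alpha})$. Since $\sigma(B_R)\leq C(1+R)$, dominated convergence then gives
\[
H_z(t,x_0)\leq C\sum_{k\geq0}2^{-2k\alpha}\,(2^kz)^{\alpha-1}\sigma(B_{2^kz})\longrightarrow0\,.
\]
This contradicts Proposition \ref{conc}. Hence $\kappa a=\bar u(x_0)$, and \eqref{holder} follows from \eqref{Ya}.
\end{proof}

\begin{proposition}[The cost of two singular points]\label{gap}
There is a constant $r_1\in(0,r_0]$ with the following property. If $x_1<x_2$ belong to $\Sigma_t$ and $r=x_2-x_1\leq r_1$, then $I=(x_1,x_2)$ satisfies
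\begin{equation}\label{between}
|\rho|\big([x_1,x_2]\big)\leq C\big(r+\Delta(I)\big)
\end{equation}
and
\begin{equation}\label{cost}
\int_{x_1}^{x_2}g\,dx\geq c\,r^{3-4\alpha}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be a typical point of $I$, and let $\Delta'=r+\Delta(I)$. Applying \eqref{holder} at both endpoints gives $|\bar u(x_1)-\bar u(x_2)|\leq C\Delta(I)$. On the other hand,
\[
\bar u(x_1)-\bar u(x_2)=\rho(I)+\tfrac12\rho(\{x_1\})+\tfrac12\rho(\{x_2\})\,,
\]
and the negative part of $\rho$ has a density bounded by $1/t$. This proves \eqref{between}. It follows that $\sigma(I)\leq C\Delta'$, and that $|\bar u-\kappa Y(x)|\leq C\Delta'$ on $I$.

Let $\chi$ be equal to $-1$ on the left half of $I$, to $1$ on its right half, and to $0$ elsewhere. We estimate $\int\chi\,\Lambda^\alpha u$ in two ways.

\paragraph{Upper bound.} Since $\int\chi\,dy=0$, formula \eqref{j} gives
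\[
\int\chi\,\Lambda^\alpha u\,dy=\int\chi\,\big(\bar u-\kappa Y(x)\big)\,d\rho-\left(\int\chi\,dj-Y(x)\int\chi\,d\sigma\right).
\]
At the typical point $x$ we have $g(x)\,r^{1+\alpha}\leq r^{1-\alpha}\Delta(I)^2$. So, by \eqref{star},
\begin{equation}\label{upper}
\int\chi\,\Lambda^\alpha u\,dy\leq C(\Delta')^2+C\,r^{(1-\alpha)/2}(\Delta')^{3/2}\,.
\end{equation}

\paragraph{Lower bound.} From $\Lambda^\alpha\sgn(y)=\frac{2c_\alpha}\alpha\sgn(y)|y|^{-\alpha}$ we get $\Lambda^\alpha\chi=k'$, where
\[
k(y)=\frac{c_\alpha}\alpha\int_I\frac{\sgn(y-y')}{|y-y'|^\alpha}\,\chi(y')\,dy'\,.
\]
For $y\notin I$, the function $y'\mapsto\sgn(y-y')|y-y'|^{-\alpha}$ is increasing on $I$, with derivative $\alpha|y-y'|^{-1-\alpha}$. Comparing the two halves of $I$, we find
\[
k\geq c\,r^2h_r(\cdot-x_1)\quad\text{outside }I\,,\qquad|k|\leq C\,r^2h_r(\cdot-x_1)\quad\text{on }\R\,.
\]
An integration by parts gives $\int\chi\,\Lambda^\alpha u=\int uk'=\int k\,d\rho$. Using $\kappa\rho=\sigma-dy$ and Proposition \ref{conc},
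\begin{equation}\label{lower}
\kappa\int\chi\,\Lambda^\alpha u\,dy\geq c\,r^{2-2\alpha}H_r(t,x_1)-Cr^{1-\alpha}\sigma(I)-Cr^{2-\alpha}\geq c\,r^{2-2\alpha}-Cr^{1-\alpha}\Delta'\,.
\end{equation}

\paragraph{Conclusion.} Write $\Delta'=\lambda r^{1-\alpha}$. Then \eqref{upper} and \eqref{lower} give $c\leq C(\lambda+\lambda^{3/2}+\lambda^2)$, so that $\Delta'\geq c\,r^{1-\alpha}$. If $r_1$ is small enough, this implies $\Delta(I)\geq c\,r^{1-\alpha}$, which is \eqref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $R\geq1$. From now on the constants may also depend on $R$. Let $S=\Sigma_t\cap[-R,R]$.

\paragraph{Points which are far apart.} Let $r\leq r_0$, and suppose that $x_1,\dots,x_n\in S$ are at mutual distance at least $r$. Then $\sum_ih_r(y-x_i)\leq Cr^{-1-\alpha}\theta(y)$. Proposition \ref{conc} and \eqref{mass} give
\begin{equation}\label{packing}
n\leq\delta^{-1}\sum_iH_r(t,x_i)\leq Cr^{\alpha-1}\,.
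\end{equation}

\paragraph{Counting all the points.} Let $\alpha\geq3/4$ and $r\leq r_1$, and let $x_1<\dots<x_n$ be any points of $S$. The gaps $(x_i,x_{i+1})$ are disjoint. By \eqref{cost}, each gap of length at most $r$ contributes at least $c\,r^{3-4\alpha}$ to $\int_{-R}^Rg\leq CD(t)$. The number of longer gaps is bounded by \eqref{packing}. Therefore\[
n\leq Cr^{\alpha-1}+Cr^{4\alpha-3}D(t)\,.
\]
Choosing $r=r_1(1+D(t))^{-1/(3\alpha-2)}$, we obtain
\[
\#S\leq C\big(1+D(t)\big)^{\frac{1-\alpha}{3\alpha-2}}\,.
\]
The function $t\mapsto\#S$ is Borel because $\Sigma$ is closed, and $D$ is integrable. This proves \eqref{count} and the local finiteness of $\Sigma_t$.

\paragraph{The case of finite mass.} Let $\rho_0\geq0$ be a finite measure. By the comparison principle $u(t)$ is non-increasing. Its limits at $\pm\infty$ do not depend on $t$, as one sees by testing \eqref{B} with translates of a fixed function. So $\rho(t)\geq0$ has constant mass and is weakly continuous in time. The family $(\rho(t))_{t\leq T}$ is therefore tight. Now
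\[
H_r(t,x)=r^\alpha\int\theta\,dy+\kappa\,r^{2\alpha}\int h_r(y-x)\,\rho(t,dy)\,.
\]
Fix $r\leq r_0$ such that the first term is less than $\delta/2$. The second term is less than $\delta/2$ for $|x|$ large, uniformly in $t\in(3s,T)$. By Proposition \ref{conc}, the sets $\Sigma_t$ lie in a fixed bounded interval, and we can take $R=\infty$. Finally, $\rho(t)$ is smooth outside the finite set $\Sigma_t$, which gives the stated decomposition.
\end{proof}

\section{The shape of the aggregates: proof of Theorem \ref{shape}}\label{sec:shape}

We keep the setting of Section \ref{sec:finite}. In particular $\alpha>1/2$, Proposition \ref{limit} applies at time $t$, and $S=\Sigma_t\cap[-R,R]$.

\begin{proof}[Proof of Theorem \ref{shape}]
We prove the three statements in turn.

\paragraph{Dirac masses and their halos.} Let $m=\rho(\{x_0\})\neq0$. Then $m>0$ by Oleinik's inequality, and $x_0\in\Sigma_t$. If another point of $\Sigma_t$ lies at distance $r\leq r_1$ from $x_0$, then \eqref{between} gives
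\[
m\leq Cr+Cr^{\alpha-1/2}\left(\int_{x_0-1}^{x_0+1}g\,dx\right)^{1/2}.
\]
This bounds $r$ from below, so $x_0$ is isolated in $\Sigma_t$.

Let $P=(x_0,x_0+z)$. By \eqref{small} and the formula for $\Lambda^\alpha\sgn$,
\[
\int_P\Lambda^\alpha u\,dy=-\frac{c_\alpha m}{\alpha(1-\alpha)}\,z^{1-\alpha}+o(z^{1-\alpha})\,.
\]
Since $u(x_0+)-\bar u(x_0)=-m/2$, relation \eqref{balance} reads
\[
-\frac m2\,\rho(P)+\frac{c_\alpha m}{\alpha(1-\alpha)}\,z^{1-\alpha}=o\big(|\rho(P)|+z^{1-\alpha}\big)\,.
\]
The mass $m$ cancels, and we obtain the limit on the right of $x_0$. The computation on the left is the same, with both signs reversed. This proves (i).

\paragraph{Absence of a Cantor part.} Let $r\leq r_1$ and divide $\R$ into closed intervals of length $r$ with disjoint interiors. By \eqref{packing}, the number $n$ of those which meet $S$ is at most $Cr^{\alpha-1}$. In particular the compact set $S$ has zero Lebesgue measure. In each of these intervals, apply \eqref{between} to the smallest and the largest point of $S$, if they are distinct. Let $\rho_c$ be the non-atomic part of $|\rho|$, and let $S_r=S+[-r,r]$. Summing and using the Cauchy-Schwarz inequality,
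\[
\rho_c(S)\leq Cnr+Cr^{\alpha-1/2}\,n^{1/2}\left(\int_{S_r}g\,dx\right)^{1/2}\leq Cr^\alpha+Cr^{(3\alpha-2)/2}\left(\int_{S_r}g\,dx\right)^{1/2}.
\]
Since $|S_r|\to0$, the right-hand side tends to zero with $r$ when $\alpha\geq2/3$. The singular part of $\rho$ is carried by $\Sigma_t$, so (ii) follows.

\paragraph{The dimension of the singular set.} Let $\alpha<3/4$ and $r\leq r_1$. Let $x_1<\dots<x_n$ be points of $S$ at mutual distance at least $r$. At most $2R/r_1$ of the gaps are longer than $r_1$. By \eqref{cost}, each of the others contributes at least $c\,r^{3-4\alpha}$ to $\int_{-R}^Rg$. Hence $n\leq C(1+D(t))\,r^{-(3-4\alpha)}$, which proves (iii).
\end{proof}

\begin{remark}[About the thresholds]
We do not claim that the values $1/2$, $2/3$ and $3/4$ are optimal. Propositions \ref{conc} and \ref{energy} hold for all $0<\alpha<1$. The condition $\alpha>1/2$ enters in the summation over scales in Lemma \ref{sonic}. Below $3/4$ the cost \eqref{cost} tends to zero with $r$, and we do not know whether $\Sigma_t$ is still locally finite for almost every $t$.
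\end{remark}

\begin{remark}[Exceptional times and massless singularities]
The theorems leave out a set of times of measure zero. For the viscous solutions, that set reflects the times at which the dissipation becomes unbounded, as it should when two aggregates collide. We have no bound on its dimension. Theorem \ref{finite} also allows singular points with $m_i=0$. Whether they can occur for a set of times of positive measure is open.
\end{remark}

\end{document}
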